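# Compressible capillary water waves with moving contact points: arbitrary contact angles and no sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Wang proved local well-posedness for the two-dimensional compressible Euler equations with a capillary free surface and two moving contact points. They require both contact angles to be acute and initially strictly decreasing. We remove the sign condition, for the same class of vorticities. For constant potential vorticity, in particular for irrotational flows, we also remove the angle restriction: the problem is locally well-posed for all contact angles in $(0,\pi)$. In this second case the velocity need not be Lipschitz.

## 1. Introduction

A liquid occupies a bounded simply connected domain $\Omega_t\subset\mathbb R^2$. Its boundary consists of a free arc $\Gamma_t$ and an arc of a fixed smooth wall. These meet at two contact points, labelled $i=0,1$, with interior angles $\theta_i$. With $D_t=\partial_t+v\cdot\nabla$, the equations are
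$$D_t\rho+\rho\operatorname{div}v=0,\qquad D_tv+\nabla(h+\Pi)=0. \tag{1.1}$$
The pressure $P(\rho)$ is smooth for $\rho>0$, with $c_s^2=P'>0$, and $h'(\rho)=P'/\rho$. The potential $\Pi$ is smooth, for example gravity. The curve $\Gamma_t$ moves with normal velocity $v\cdot n$, and
$$P=\sigma\kappa\ \text{ on }\Gamma_t,\qquad v\cdot n=0\ \text{ on the wall},\qquad \beta V_i=\sigma(\cos\theta_s-\cos\theta_i). \tag{1.2}$$
Here $\sigma,\beta>0$, $\theta_s$ is the static angle, and $V_i$ is the speed of the contact point towards the dry part of the wall.

### Previous results

For incompressible irrotational flow, Ming and Wang proved local well-posedness for angles below $\pi/16$ [MW1], and then for acute angles [MW2].

For (1.1)–(1.2), the only result I know is that of Huang, Li and Wang [HLW, Theorem 1.1]. They treat vorticity in $H^2$, a polytropic pressure, and a wall that is straight near the contact points. They assume:

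* both contact angles are acute;
* at both contact points, the component of $\nabla(h+\Pi)$ along the wall, towards the dry side, is initially strictly positive.

By (1.1)–(1.2), the second assumption means $\dot V_i(0)<0$, or equivalently $\dot\theta_i(0)<0$. It excludes, for instance, every equilibrium.

Related work treats viscous contact points [GT] and compressible flow in fixed domains with corners [FXX, GW]. I know of no well-posedness theorem for inviscid capillary waves with a moving obtuse contact angle, compressible or not.

### The new result

Material derivatives at $t=0$ are computed from (1.1). For some $p>2$, consider the condition
$$\begin{gathered}\Gamma_0\in H^{9/2},\quad 0<\rho_0\in H^3,\quad v_0\in W^{2,p},\\ \operatorname{div}v_0,\ \operatorname{curl}v_0\in H^2,\quad n\cdot D_t^2v\in H^1(\Gamma_0).\end{gathered}\tag{H}$$
Positivity is meant up to the boundary. The data are *compatible* if (1.2) and its first two material derivatives hold at $t=0$. The value $\ddot V_i$ is read off from the continuous function $n\cdot D_t^2v$.

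**Theorem 1.** *Let the data be compatible and satisfy (H), with $\theta_0,\theta_1\in(0,\pi)$. Assume one of the following.*

* **(A)** *Both contact angles are acute.*
* **(B)** *The potential vorticity $\zeta=\operatorname{curl}v/\rho$ is initially constant, for example zero.*

*Then (1.1)–(1.2) has a solution on some interval $[0,T]$, with $V_i\in H^3(0,T)$. The solution is regular in the sense of §2, is unique in that class, and depends Lipschitz continuously on the data in the sense of Theorem 2.*

*In case (A), the solution satisfies (H) uniformly on $[0,T]$, after decreasing $p>2$ if necessary. It is the only solution that does so, and the energy $\mathcal E(t)$ of [HLW] stays bounded.*

The data of [HLW] satisfy (H), by their hypotheses and their Lemma 5.1. So case (A) gives their existence and uniqueness theorem without the sign condition. It also allows curved walls and general pressure laws, and needs one compatibility condition fewer. Their dissipation contains a term whose positivity is the sign condition; the bound on $V_i$ takes the place of that dissipation estimate.

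Case (B) covers right and obtuse angles. There (H) is not expected to persist, since $v$ may behave like $r^{\pi/\theta-1}$ at a corner. Theorem 2 gives a larger class of data that does persist. Nonconstant potential vorticity with a non-acute angle is not treated here.

For an example, take a hydrostatic state whose flat surface meets the wall at any angle $\theta_s\in(0,\pi)$. Add any smooth gradient velocity vanishing to high order on the boundary. Theorem 1 applies to these data, whereas [HLW] does not, even when $\theta_s$ is acute.

**Method.** We differentiate only in time, in a frame that follows the boundary, and recover spatial regularity from elliptic equations. This strategy is classical [DH] and is used for viscous contact points in [GT]. We also use the pressure Lagrangian [L] and Alinhac's good unknown [Al]. The main new tool is a space $\mathcal Z$ that contains the commutators. Sources in $\mathcal Z$ change the energy norm by only $O(T^{1/2})$, regardless of their sign.

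## 2. Formulation on a fixed domain

Let $I=(0,1)$. Fix a bounded convex domain $D\subset I\times(-\infty,0)$ with $D\cap\{x_2>-1\}=I\times(-1,0)$, smooth except at its two upper corners. Let $\Gamma$ be its top side, $\Sigma$ the rest of $\partial D$, and $\nu$ the outer normal. Functions of $x_1$ are also viewed as functions on $D$, and a prime denotes $\partial_1$.

Bold letters are space-time vectors with indices $0,1,2$, and $\partial=(\partial_t,\nabla)$. We write $b^\perp=(-b^2,b^1)$.

Choose $\lambda,\lambda_1\in C_c^\infty(-1,1)$, functions of $x_2$, with $\lambda=1$ on $[-\frac12,\frac12]$ and $\lambda_1=1$ on $\operatorname{supp}\lambda$. Put $\mu=\lambda e_2$, and identify $\mu$ with $(0,\mu)$. Let $\Theta(x_2,s)$ be the time-$s$ flow of $\lambda\partial_2$.

A *frame* is a smooth family $\Psi(t,\cdot)$ of orientation-preserving embeddings of $\overline D\cup[0,1]^2$ that map $\Sigma\cup(\partial I\times[0,1])$ into the wall. For $|\eta|<\frac12$ we set
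$$\Phi(t,x)=\Psi\big(t,x_1,\Theta(x_2,\eta(t,x_1))\big),\qquad \Omega_t=\Phi(t,D).$$
We pull back $\rho,v,h$ by $\Phi$ without changing notation. The frame is *subsonic* if $|v-\Phi_t|<c_s$ on $\overline D$.

Initially subsonic frames always exist. Take a smooth field tangent to the wall and transversal to $\Gamma_0$. Its flow lines through a smooth arc close to $\Gamma_0$ give collar coordinates, which extend over the remaining disc to give $\Psi(0)$. Move $\Psi(0)$ by the flow of a smooth field $v_*$ tangent to the wall. The kinematic condition then gives $|v-\Phi_t|\le C\|v_0-v_*\|_\infty$ at $t=0$, and this can be made small.

### The equations

Let $J=\det\nabla\Phi$ and $b=(\nabla\Phi)^{-1}(v-\Phi_t)$. Define $\mathbf j=(M,m)$ and $\mathbf u=(u_0,u)$ by
$$\mathbf j=J\rho\,(1,b),\qquad u_\alpha=v\cdot\partial_\alpha\Phi-\delta_{\alpha0}\big(h+\tfrac12|v|^2+\Pi\big).$$
Regard $L=JP$ as a smooth function of $(t,x,\eta,\partial\eta,\mathbf u)$. Since $dP/dh=\rho$,
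$$\mathcal J:=-L_{\mathbf u}=J\rho(1,b),$$
$$a:=L_{\mathbf u\mathbf u}=J\rho\Big[c_s^{-2}(1,b)\otimes(1,b)-\operatorname{diag}\big(0,(\nabla\Phi^T\nabla\Phi)^{-1}\big)\Big].$$
Thus $a^{00}>0$, and $\mathsf a:=-(a^{kl})_{k,l=1,2}$ is positive definite in a subsonic frame.

Put $f=\lambda u_2$. Because $\partial_s\Theta=\lambda\partial_2\Theta$, the function $L$ depends on $(\mathbf u,\partial\eta)$ only through $\mathbf u-f\partial\eta$. Hence $\partial L/\partial(\partial_\alpha\eta)=f\mathcal J^\alpha$ for $\alpha=0,1$. Differentiating this in $\mathbf u$, we find that a variation $(\mathbf w,\partial\xi)$ of $(\mathbf u,\partial\eta)$ gives
$$\delta L=-\mathcal J\cdot(\mathbf w-f\partial\xi),\qquad \delta\mathcal J=-a(\mathbf w-f\partial\xi)-\mu\,(\mathcal J\cdot\partial\xi). \tag{2.1}$$

Let $S=|\partial_1\Psi+\eta'\partial_2\Psi|$, evaluated at $(t,x_1,\eta)$, be the length element of $\Gamma_t$. Then $S_{\eta'\eta'}>0$. Put $\mathcal B_i=|\partial_2\Psi|(\beta V_i-\sigma\cos\theta_s)$. This is a smooth function of $(t,\eta,\eta_t)$ at $x_1=i$, and
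$$\beta_i:=\partial\mathcal B_i/\partial\eta_t=\beta|\partial_2\Psi|^2>0.$$

In terms of $\mathcal U=(\mathbf u,\mathbf j,\eta)$, problem (1.1)–(1.2) is
$$M_t+\operatorname{div}m=0,\qquad u_t-\nabla u_0+(\operatorname{curl}u)\,m^\perp/M=0, \tag{2.2}$$
$$\mathbf j=\mathcal J,\qquad m\cdot\nu=0\ \text{ on }\partial D, \tag{2.3}$$
$$\sigma\int_I(S_{\eta'}y'+S_\eta y)+\sum_i\mathcal B_i\,y(i)=\int_\Gamma Ly\qquad\text{for all }y\in H^1(I). \tag{2.4}$$
Equation (2.4) is the first variation formula for length. It contains both $P=\sigma\kappa$ and the contact law. Also $\zeta=\operatorname{curl}u/M$.

### Regular solutions

Write
$$X^{s,q}=W^{s,q}(D)^6\times W^{s+1,q}(I),\qquad Q=(\mathbf u,\mathbf j,\eta,\eta',\lambda_1\eta_t).$$
Let $s_*=2$ in case (A) and $s_*=1$ in case (B). Fix $p\in(2,4)$ so close to $2$ that
$$s_*+1-2/p<\pi/\theta_i,\qquad i=0,1. \tag{2.5}$$

A solution in a given frame is *regular* if it has the following properties.

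* $\rho>0$, $|\eta|<\frac12$, the frame is subsonic, and (2.5) holds, all on $[0,T]$.
* $\zeta\in L^\infty H^2$ in case (A), and $\zeta$ is a constant $\zeta_0$ in case (B).
* The following bounds hold:
$$\mathcal U\in L^\infty X^{s_*,p},\quad \mathcal U_t\in L^\infty X^{1,p},\quad \mathcal U_{tt}\in L^\infty X^{1,2},\quad \eta_{ttt}\in L^\infty H^1. \tag{2.6}$$

Data are *admissible* if the same properties hold at $t=0$. Precisely, the first two hold at $t=0$, and the formal time derivatives satisfy
$$\mathcal U^{[0]}\in X^{s_*,p},\quad \mathcal U^{[1]}\in X^{1,p},\quad \mathcal U^{[2]}\in X^{1,2},\quad \eta^{[3]}\in H^1.$$
They must obey (2.2) differentiated up to once in time, and (2.3)–(2.4) differentiated up to twice.

**Theorem 2.** *Fix a frame. Admissible data have a unique regular solution on some interval $[0,T]$. Its state at every time is admissible, $\partial_t^3(\rho,v)\in L^\infty L^2$, and $V_i\in H^3(0,T)$.*

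*The time and the bounds are uniform for admissible data with bounded norms and with $Q(0)$ in a small $W^{1,p}$ neighbourhood of the given one. Two regular solutions, with the same $\zeta_0$ in case (B), satisfy*
$$\sup_{[0,T]}\|\tilde Q-Q\|_{H^1(D)}\le C\|\tilde Q(0)-Q(0)\|_{H^1(D)},$$
*where $C$ depends on the first solution and on bounds for the second.*

## 3. Preliminaries

### Three spaces

Let $T\le1$. On $(0,T)\times D$ define
$$\mathcal A=\{\varphi\in L^\infty W^{1,p}:\varphi_t\in L^2L^p\},\qquad \mathcal H=\{\varphi\in L^\infty H^1:\varphi_t\in L^2L^2\},$$
$$\mathcal Z=\mathcal H+L^\infty H^1_0.$$
They carry their natural norms, and $\mathcal A\subset\mathcal H\subset\mathcal Z$. Since $p>2$, the space $\mathcal A$ is an algebra and multiplies $\mathcal H$ and $\mathcal Z$, with constants independent of $T$.

**Lemma 3.1.**

*(a) Every $G\in\mathcal Z$ splits as $G^\flat+G^\sharp$, with $G^\sharp\in L^\infty H_0^1$ and*
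$$\|G^\flat\|_{L^\infty L^2}+\|G^\flat_t\|_{L^1L^2}+\|(G^\flat,G^\sharp)\|_{L^1H^1\cap L^2L^2}\le CT^{1/2}\|G\|_{\mathcal Z}.$$

*(b) Suppose $z\in L^\infty H^1(I)$, $z_t(\cdot,i)\in L^2(0,T)$ for $i=0,1$, and $z=Z|_\Gamma$ for some $Z\in\mathcal H$. Then $\lambda_1z\in\mathcal Z$, with the corresponding bound.*

*Proof.* (a) Let $G_1$ be the $\mathcal H$ part of $G$, and put $G^\flat=(1-\operatorname{dist}(x,\partial D)/T)_+G_1$. The bounds follow because the $L^2$ norm of $G_1$ on a boundary layer of width $T$ is at most $CT^{1/2}\|G_1\|_{H^1}$.

(b) The affine interpolant of $z(t,0)$ and $z(t,1)$ lies in $\mathcal H$. Subtracting it, we may assume $z(t,i)=0$. Let $r$ be the distance to the corners. Hardy's inequality, applied to $Z-z$ in $x_2$ and to $z$ in $x_1$, gives $Z/r\in L^\infty L^2$.

Let $d_\Sigma,d_\Gamma$ be the distances to $\Sigma,\Gamma$. The function $\vartheta=d_\Sigma/(d_\Sigma+d_\Gamma)$ satisfies $|\nabla\vartheta|\le C/r$. So $\vartheta Z\in\mathcal H$, and it has the same trace on $\partial D$ as $\lambda_1z$. ∎

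### Backgrounds

A *background* is a triple $\bar{\mathcal U}$, not necessarily a solution, with these properties:

* it satisfies (2.6), and $\bar m\cdot\nu=0$;
* $\operatorname{div}\bar m$ and $d\bar{\mathbf u}=(\partial_\alpha\bar u_\beta-\partial_\beta\bar u_\alpha)$ lie in $\mathcal A$;
* $\bar{\mathcal U}(0)$, $\bar{\mathcal U}_t(0)$ and $\bar\eta_{tt}(0)$ are those of the admissible data.

Let $K$ bound these norms. Constants $C_0$ depend only on the data, and constants $C_K$ also on $K$. **We always take $T$ small in terms of $K$.** In particular $\|\bar Q\|_{\mathcal A}\le C_0$ and $\|\bar Q_t\|_{\mathcal A}\le C_K$.

Evaluate $a,f,\mathcal J,S,\beta_i$ at the background, and define:

* in case (A): $\ c=\bar m/\bar M$, $\ \mathbf k=\mathcal J^0\,(1,c)$, $\ F=0$;
* in case (B): $\ c=0$, $\ \mathbf k=(\mathcal J^0,\bar m)$, $\ (0,F)=\lambda\partial_2(\mathcal J-\mathbf k)$.

Write $\mathbf k=(k^0,k)$ and $D_c=\partial_t+c\cdot\nabla$. The fields $c$ and $k$ are tangent to $\partial D$. Also $F(0)=0$ and $\|F_t\|_{L^\infty L^p}\le C_K$.

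The key structural fact is
$$\mathsf h:=-a(0,\nabla f)-\big(\partial_2(\lambda k^0),\ F-\nabla^\perp(\lambda k^1)\big)\in\mathcal A. \tag{3.1}$$
In case (A) this holds because $\nabla\bar Q\in\mathcal A$. In case (B), compute modulo $\mathcal A$. Since $f_t$ and $d\bar{\mathbf u}$ lie in $\mathcal A$, we have $(0,\nabla f)\equiv\lambda\partial_2\bar{\mathbf u}$. Since $\bar\eta$ does not depend on $x_2$,
$$-a\lambda\partial_2\bar{\mathbf u}\equiv\lambda\partial_2\mathcal J=\lambda\partial_2\mathbf k+(0,F).$$
Finally $\partial_2k^2\equiv-\partial_1k^1$, which gives (3.1). Note that $\mathsf h$ vanishes off $\operatorname{supp}\lambda$.

The function $\lambda k^1$ vanishes on $\Sigma$. So $k^1|_\Gamma$, extended by zero, lies in $H^{1/2}(\partial D)$, and
$$\Big|\int_\Gamma k^1y\,\partial_1\chi\Big|\le C\|k\|_{H^1}\|y\|_{H^{3/4}(I)}\|\nabla\chi\|_{L^2(D)}. \tag{3.2}$$
The same holds for $k_t$.

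### The stationary operator

Let
$$\mathfrak s(\xi,y)=\sigma\int_I\big(S_{\eta'\eta'}\xi'y'+S_{\eta\eta'}(\xi y'+\xi'y)+S_{\eta\eta}\xi y\big),$$
$$\mathsf L(t)(\phi,\xi)[\chi,y]=\int_D\big(\mathsf a(\nabla\phi-f\nabla\xi)-\mu k^1\xi'\big)\cdot\nabla\chi+\mathfrak s(\xi,y)+\int_\Gamma k^1(\partial_1\phi-f\xi')y .$$

Put $E^{s,q}=W^{s+1,q}(D)\times W^{s+1,q}(I)$, and let $\tilde E^{0,2}$ be the dual of $E^{0,2}$. For $s\ge1$, let $\tilde E^{s,q}$ consist of the functionals
$$\int_D(A\cdot\nabla\chi+A_0\chi)+\int_I(By'+B_0y),\qquad A,B\in W^{s,q},\quad A_0,B_0\in W^{s-1,q}.$$
These include $y(i)$, and $\int_\Gamma g\chi$ for $g\in W^{s,q}(D)$.

The *levels* are $(s,q)=(0,2),(1,2),(1,p)$, and in case (A) also $(2,2),(2,p)$.

**Lemma 3.2.** *We have $\mathsf L(0)=\mathsf L_1+\mathsf L_2$, where $\mathsf L_1:E^{s,q}\to\tilde E^{s,q}$ is an isomorphism at every level. The operator $\mathsf L_2$ is bounded $E^{0,2}\to\tilde E^{1,2}$ and $E^{1,2}\to\tilde E^{1,p}$, and in case (A) also $E^{1,p}\to\tilde E^{2,p}$.*

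*Proof.* We use the classical shift theorem [Gr, Chapters 4–5]. Consider a compactly supported $H^1$ solution of the Neumann problem for $\Delta$ in a sector of opening $\theta<\pi$. Suppose the right side is in $W^{s-1,q}$ and the boundary data are in $W^{s-1/q,q}$ on each side, with $s\in\{1,2\}$ and $2\le q<\infty$. If $s+1-2/q<\pi/\theta$, then the solution is in $W^{s+1,q}$, with the corresponding estimate.

At a corner, $b$ is tangent to both sides, so $b=0$. Hence the corner angle in the metric $\mathsf a^{-1}$ is $\theta_i$.

Consider the form $\int_D\mathsf a\nabla\phi\cdot\nabla\chi+\phi\chi$. Freezing coefficients and using (2.5) gives its a priori estimate at each level. If $\mathsf a$ is smooth and constant near the corners, localization also gives solvability. Join $\mathsf a$ linearly to such a matrix with the same corner values. The method of continuity shows that the form defines an isomorphism at each level.

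The same is elementary for $\int_I\sigma S_{\eta'\eta'}\xi'y'+\xi y$. So these two forms, together with the bulk terms of $\mathsf L(0)$ containing $\xi'$, make up a triangular isomorphism $\mathsf L_0$.

The coupling $\mathsf C\phi=k^1\partial_1\phi|_\Gamma$ is compact at every level. It is compact into $(H^1(I))'$ by (3.2), and into $W^{s-1,q}(I)$ by the trace theorem. The Fejér means $P_n$ of the cosine series converge strongly to the identity on these spaces. So $\mathsf L_1=\mathsf L_0+(1-P_n)\mathsf C$ is an isomorphism for large $n$. The remainder consists of $P_n\mathsf C$ and lower-order terms, which have the stated mapping properties. ∎

The constants are stable under perturbations of $\bar Q(0)$ that are small in $W^{1,p}$ and bounded in $W^{s_*,p}$.

We apply the lemma through the following consequence of the Neumann series.

**(R)** Let $\mathbb Y_1\subset\mathbb Y_0$ be Banach spaces, and let $Y\in\mathbb Y_0$ solve $\mathsf L(0)Y+\mathsf RY=\mathsf f$. Suppose $\mathsf L_1^{-1}\mathsf R$ has norm at most $\frac12$ on both spaces, and $Y_*=\mathsf L_1^{-1}(\mathsf f-\mathsf L_2Y)$ lies in $\mathbb Y_1$. Then $Y\in\mathbb Y_1$ and $\|Y\|_{\mathbb Y_1}\le2\|Y_*\|_{\mathbb Y_1}$.

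Finally, let $\mathsf B:W^{s-1,q}(D)\to W^{s,q}(D)^2$ be a right inverse of curl, given by $\nabla^\perp$ of the Newtonian potential of an extension.

## 4. The energy estimate

Define
$$\mathfrak c(z,\chi)=\int_\Gamma(k^1-k^0c^1)z\,\partial_1\chi+\int_DzF\cdot\nabla\chi,$$
$$\mathfrak b(z,y)=\mathfrak s(z,y)+\mathfrak c(zy,f)+\Lambda\int_Izy .$$
In case (A), $\mathfrak c=0$. Both forms are Lipschitz in time, and $\mathfrak b$ is symmetric. By (3.2) and interpolation, we can fix $\Lambda\le C_0$ so that
$$\int_D\mathsf a\nabla\psi\cdot\nabla\psi+2\mathfrak c(z,\psi)+\mathfrak b(z,z)\ge C_0^{-1}\big(\|\nabla\psi\|_{L^2}^2+\|z\|_{H^1}^2\big). \tag{4.1}$$

On $\Gamma$ put
$$\mathsf D\chi=\partial_t(k^0\chi)+\partial_1(k^0c^1\chi)=k^0D_c\chi+\varkappa\chi,$$
where $\varkappa=k^0_t+\partial_1(k^0c^1)\in\mathcal A$.

We seek $\psi(t,x)$ and $z(t,x_1)$ such that, with $\mathbf N=(N^0,N)=-a\partial\psi+\mathbf G$,
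$$\int_0^T\Big[\int_D\mathbf N\cdot\partial\chi+\mathfrak c(z,\chi)+\int_\Gamma(z\,\mathsf D\chi-G_N\chi)\Big]dt=-\int_DN_0\chi(0)-\int_\Gamma k^0z_0\chi(0), \tag{4.2}$$
$$\int_0^T\Big[\mathfrak b(z,y)+\mathfrak c(y,\psi)+\sum_i(\beta_iz_t(i)+R_i)y(i)+\int_\Gamma(G_\Gamma y+G_Sy'-\psi\,\mathsf Dy)\Big]dt=0. \tag{4.3}$$
The test functions are Lipschitz and vanish near $t=T$, and $y$ also vanishes near $t=0$. We further require $\psi(0)=\psi_0$ and $z(0,i)=z_0(i)$.

**Lemma 4.1.** *Let $\psi_0,z_0\in H^1$ and $N_0\in L^2$. Let $\mathbf G=\mathbf G_1+\mathbf G_2$, with*
$$\mathbf G_1,G_N,G_\Gamma\in\mathcal Z,\quad \mathbf G_2,D_c\mathbf G_2\in L^\infty L^2,\quad G_S(t,x_1)\in\mathcal H,\quad R_i\in L^\infty.$$
*Let $\mathcal N$ be the sum of these source norms, and let*
$$d_0=\|(\psi_0,z_0)\|_{H^1}+\|(N_0,\mathbf G_2(0),G_S(0))\|_{L^2}.$$
*Then (4.2)–(4.3) has a solution with*
$$\|(\psi,z)\|_{L^\infty H^1}+\|N^0\|_{L^\infty L^2}+\|\psi_t\|_{L^2L^2}+\sum_i\|z_t(i)\|_{L^2}\le C_0d_0+C_KT^{1/2}\mathcal N.$$
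*The estimate also holds for every solution in these spaces with $D_c\psi,D_cz\in L^\infty H^1$, where $D_cz$ is taken on $\Gamma$.*

*Proof.* **Step 1: reduction to $c=0$.** In case (A), $c\in L^\infty W^{2,p}\cap W^{1,\infty}W^{1,p}$ is tangent to both sides. Its flow $\mathsf X$ preserves $D$, $\Gamma$ and the corners. Change variables by $\Xi(t,x)=(t,\mathsf X(t,x))$, and transform $\mathbf N,\mathbf G$ as fluxes.

The matrix $a$ becomes $\det(\partial\Xi)\,(\partial\Xi)^{-1}(a\circ\Xi)(\partial\Xi)^{-T}$. At $t=0$ this equals $M\operatorname{diag}(c_s^{-2},-(\nabla\Phi^T\nabla\Phi)^{-1})$. The operator $\mathsf D$ becomes $\partial_t(\varrho\,\cdot)$, with $\varrho=(k^0\circ\Xi)\,\partial_1\mathsf X^1$.

The new $a$ and $\varrho$ lie in $W^{1,\infty}W^{1,p}$. The new $\mathfrak b$ is Lipschitz in time, because $\bar\eta''$ and $\bar\eta_t'$ are bounded. Inequality (4.1) still holds, and $\mathcal H,\mathcal Z$ are preserved.

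In case (B), put $\varrho=k^0$. In both cases the system is now the weak form of
$$\begin{aligned}&\frac d{dt}\int_DN^0\chi-\int_DN\cdot\nabla\chi-\mathfrak c(z,\chi)+\int_\Gamma(\varrho z_t+G_N)\chi=0,\\ &\mathfrak b(z,y)+\mathfrak c(y,\psi)+\sum_i(\beta_iz_t(i)+R_i)y(i)+\int_\Gamma\big((\varrho\psi_t+G_\Gamma)y+G_Sy'\big)=0.\end{aligned}\tag{4.4}$$

**Step 2: the sources.** Write
$$\int_\Gamma G_N\chi=\int_D\mu G_N\cdot\nabla\chi+\operatorname{div}(\mu G_N)\chi .$$
Absorb the first term in $\mathbf G_1$. The second is a zero-order source in $L^\infty L^2$.

Next put
$$\tau=G_1^{0,\sharp}/a^{00}-(G_\Gamma/\varrho)^\flat,\qquad \psi=\psi^*+\int_0^t\tau .$$
On $\Gamma$ we have $\varrho\tau+G_\Gamma=0$, so $G_\Gamma$ disappears. Also $\mathbf N=-a\partial\psi^*+\mathbf G^*+\mathbf G^{**}$, where
$$\mathbf G^*=\mathbf G_2+\mathbf G_1^\flat+a^{\cdot0}(G_\Gamma/\varrho)^\flat-a\Big(0,\int_0^t\nabla\tau\Big),\qquad \mathbf G^{**}=\mathbf G_1^\sharp-a^{\cdot0}G_1^{0,\sharp}/a^{00}.$$
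The field $\mathbf G^{**}$ has zero time component and zero trace. Integration by parts in space turns it into a zero-order source.

The remaining sources are:

* $\mathbf G^*\in W^{1,1}L^2$;
* a zero-order source $G_*\in L^1L^2$, on the right of the first equation;
* the functional $\mathfrak l(y)=\int_IG_Sy'+\mathfrak c(y,\int_0^t\tau)$, in $W^{1,1}(H^1)'$;
* $R_i\in L^2$.

By Lemma 3.1(a), all these norms, and the sup norms in time of $\mathbf G^*$ and $\mathfrak l$, are at most $C_0d_0+C_KT^{1/2}\mathcal N$. The same lemma bounds $\psi-\psi^*$ in the required norms. We now write $\psi$ for $\psi^*$.

**Step 3: Galerkin approximation.** Use increasing finite-dimensional subspaces of $H^1(D)$ and $H^1(I)$ with dense unions. At stage $n$, add $n^{-1}\int_Iz_ty$ to the second equation. This gives a linear system of ODEs. Project the initial values of $\psi,z$ in $H^1$. Project in $L^2$ the value of $\psi_t(0)$ determined by $N^0(0)=N_0$.

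Test with $\chi=-\psi_t$ and $y=z_t$, and add. The terms $\int_\Gamma\varrho z_t\psi_t$ cancel, and so do the terms $a^{0l}\psi_t\partial_l\psi_t$. Let $2\mathsf E$ be $\int a^{00}\psi_t^2$ plus the left side of (4.1). We get
$$\begin{aligned}\mathsf E_t+\sum_i\beta_iz_t(i)^2+\tfrac1n\|z_t\|_{L^2}^2\le{}& C_K\mathsf E+\int_D(\partial_tG^{*0}-G_*)\psi_t\\&-\int_DG^{*l}\partial_l\psi_t-\mathfrak l(z_t)-\sum_iR_iz_t(i).\end{aligned}$$
Integrate the terms with $G^{*l}$ and $\mathfrak l$ by parts in time, and absorb the last term into the dissipation. Gronwall's inequality and (4.1) give the estimate. A weak limit solves (4.2)–(4.3).

For the last assertion, Steps 1 and 2 leave $\psi_t,z_t\in L^\infty H^1$. Equation (4.4) then gives $\partial_t(a^{00}\psi_t)\in L^1(H^1)'$. So the same test functions can be used directly. ∎

## 5. The linearized problem

The unknown is $W=(\mathbf w,\boldsymbol\ell,\xi)$, with $\mathbf w=(w_0,w)$ and $\boldsymbol\ell=(\ell^0,\ell)$. Put $\hat{\mathbf w}=\mathbf w-f\partial\xi$ and $\gamma=\operatorname{curl}w$. The equations are
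$$\begin{gathered}w_t-\nabla w_0+\gamma c^\perp=g_M,\\ \ell^0_t+\operatorname{div}\ell=0,\qquad \ell\cdot\nu=g_N\text{ on }\Gamma,\qquad \ell\cdot\nu=0\text{ on }\Sigma,\end{gathered}\tag{5.1}$$
$$\boldsymbol\ell=-a\hat{\mathbf w}-\mu\,(\mathbf k\cdot\partial\xi)+\mathbf g, \tag{5.2}$$
$$\mathfrak s(\xi,y)+\sum_i(\beta_i\xi_t(i)+r_i)y(i)+\int_\Gamma\big((k^0\hat w_0+k^1\hat w_1+g_\Gamma)y+g_Sy'\big)+\mathbb F[W](y)=0. \tag{5.3}$$
Here
$$\mathbb F[W](y)=\int_0^t\!\!\int_Dy\,F\cdot(\nabla w_0-f\nabla\xi_t).$$
This term vanishes when the background is a solution. It keeps the system symmetric when the background is not one. We abbreviate (5.2)–(5.3), with the sources moved to the right, as $\mathbb LW+\mathbb F[W]=g$.

Since $F\ne0$ only when $c=0$, (5.1) and $F(0)=0$ give
$$\mathbb F[W](y)=\int_DyF\cdot(w-f\nabla\xi)-\int_0^t\!\!\int_Dy\big(F_t\cdot w-(fF)_t\cdot\nabla\xi+F\cdot g_M\big). \tag{5.4}$$
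We estimate this using
$$\Big\|\int|F||w|\,dx_2\Big\|_{L^1(I)}\le\|F\|_{L^2}\|w\|_{L^2},\qquad \Big\|\int|F||w|\,dx_2\Big\|_{L^p(I)}\le C\|F\|_{L^p}\|w\|_{H^1}. \tag{5.5}$$
The second bound follows from the trace theorem on vertical segments.

Define
$$\|W\|_{\mathbb W}=\|(\mathbf w,\boldsymbol\ell,\lambda_1\xi_t)\|_{\mathcal Z}+\|\xi\|_{L^\infty H^2},$$
$$[g]=\|(\mathbf g_t,\partial_tg_N,\partial_tg_\Gamma,g_M)\|_{\mathcal Z}+\|\partial_tg_S\|_{\mathcal H}+\sum_i\|\dot r_i\|_\infty .$$
Let $d$ be the sum of the $H^1$ norms at $t=0$ of $\mathbf w,\boldsymbol\ell,\xi,\xi',\xi_t,\mathbf g,g_N,g_\Gamma,g_S$, together with $|r_i(0)|$ and $\|\partial_tg_S(0)\|_{L^2}$.

**Proposition 5.1.** *Suppose $d$ and $[g]$ are finite. Suppose the initial values satisfy (5.2), (5.3) and the boundary conditions in (5.1). Then there is a solution with these initial values and*
$$\|W\|_{\mathbb W}+\sum_i\|\xi_{tt}(i)\|_{L^2}\le C_0d+C_KT^{1/2}[g]. \tag{5.6}$$
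*The estimate also holds for every solution in $\mathbb W$ with $D_c\hat w_0,D_c\xi_t\in L^\infty H^1$.*

*Proof.* **Step 1: the differentiated system.** Put $z=\xi_t$ and $\psi=\hat w_0=w_0-fz$. The first equation of (5.1) gives
$$\hat{\mathbf w}_t=\partial\psi+\big(0,\ z\nabla f-f_t\nabla\xi+g_M-\gamma c^\perp\big),\qquad \gamma_t+\operatorname{div}(c\gamma)=\operatorname{curl}g_M. \tag{5.7}$$
Differentiate $\boldsymbol\ell+\mu k^0z=-a\hat{\mathbf w}-\mu k^1\xi'+\mathbf g$ and use (3.1). The result is
$$\ell^0_t=N^0+\partial_2(\lambda k^0z),\qquad \partial_t(\ell+\mu k^0z)=N+zF-\nabla^\perp(\lambda k^1z). \tag{5.8}$$
Here $\mathbf N=-a\partial\psi+\mathbf G$, with
$$\mathbf G=\mathbf g_t+\mathbf e+a(0,\gamma c^\perp-g_M),\qquad \mathbf e=\mathsf hz-a_t\hat{\mathbf w}+f_t\,a(0,\nabla\xi)-\mu k^1_t\xi' .$$

By (5.8), the second line of (5.1) says that for every $\chi\in C^\infty(\overline D)$,
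$$\int_DN^0\chi+\int_\Gamma(k^0z+g_N)\chi-\int_D(\ell+\mu k^0z)\cdot\nabla\chi=0. \tag{5.9}$$
Note that $-\int_D\nabla^\perp(\lambda k^1z)\cdot\nabla\chi=\int_\Gamma k^1z\,\partial_1\chi$. So, given the boundary conditions at $t=0$, (5.9) is equivalent to (4.2) with
$$N_0=-\operatorname{div}(\ell+\mu k^0z)|_{t=0},\qquad G_N=\partial_tg_N+e_N,\qquad e_N=\varkappa\lambda_1z .$$

For $w,\gamma\in L^2$, the tangential trace is defined by
$$\int_\Gamma\varphi w_1=-\int_D(\nabla^\perp\varphi\cdot w+\varphi\gamma),\qquad \varphi\in H^1,\ \varphi|_\Sigma=0 .$$
Differentiate this in time using (5.1) and (5.7). The terms $\gamma c\cdot\nabla\varphi$ cancel, so $\partial_tw_1=\partial_1w_0+g_{M,1}$ on $\Gamma$.

It follows that the time derivative of (5.3) is (4.3), with
$$G_\Gamma=\partial_tg_\Gamma+e_\Gamma+k^1g_{M,1},\qquad G_S=\partial_tg_S+e_S,\qquad R_i=\dot r_i+e_i .$$
With a dot denoting the total time derivative of a coefficient, the error terms are
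$$e_\Gamma=k^0_t\hat w_0+k^1_t\hat w_1-k^1f_t\xi'+(k^0c^1\partial_1f-\Lambda)\lambda_1z+\sigma(\dot S_{\eta\eta}\xi+\dot S_{\eta\eta'}\xi'),$$
$$e_S=\sigma(\dot S_{\eta\eta'}\xi+\dot S_{\eta'\eta'}\xi'),\qquad e_i=\dot\beta_iz(i).$$

Let $e[W]=(\mathbf e,e_N,e_\Gamma,e_S,e_0,e_1)$, with zero in the $g_M$ slot. All its coefficients lie in $\mathcal A$, or are bounded in the case of $e_i$. Hence
$$\Big[\int_0^te[W]\Big]\le C_K\|W\|_{\mathbb W}. \tag{5.10}$$
The sources of (4.2)–(4.3) involve $g$ and $e$ only through $\hat g=g+\int_0^te[W]$.

**Step 2: prescribing $\hat g$.** Let $\hat g$ be given, with $\hat g(0)=g(0)$. Let $\delta$ denote any bound of the form $C_0d+C_KT^{1/2}[\hat g]$, with $d$ computed from $\hat g$.

Solve the transport equation in (5.7) for $\gamma$. Then $\|\gamma\|_{L^\infty L^2}\le\delta$, and $\mathbf G_2=a(0,\gamma c^\perp)$ satisfies the hypothesis of Lemma 4.1. Let $(\psi,z)$ be the solution from that lemma. Define
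$$\xi=\xi(0)+\int_0^tz,\qquad w_0=\psi+fz,\qquad w=w(0)+\int_0^t(\nabla w_0-\gamma c^\perp+g_M).$$
Then $\operatorname{curl}w=\gamma$. Put $g^{\rm new}=\hat g-\int_0^te[W]$, and define $\boldsymbol\ell$ by (5.2) with this source. This is not circular, since $e$ does not involve $\boldsymbol\ell$.

The identities of Step 1 need only $w,\gamma\in L^\infty L^2$ and $\psi,z\in L^\infty H^1$. So (5.9) holds with source $g^{\rm new}$. For fixed $y$, the left side of (5.3) is continuous in $t$, has zero derivative, and vanishes at $t=0$. So (5.3) holds too.

**Step 3: regularity.** Write $w=\nabla\phi+\mathsf B\gamma$ with $\int\phi=0$, and put $Y=(\phi,\xi)\in L^\infty E^{0,2}$. Equations (5.9) and (5.3) have the form $\mathsf L(0)Y+\mathsf RY=\mathsf f$.

The term $\mathsf f$ collects everything containing $\psi,z,N^0,\mathsf B\gamma$ or $\hat g$. It satisfies $\|\mathsf f\|_{L^\infty\tilde E^{1,2}}\le\delta$.

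The operator $\mathsf R$ collects $\mathsf L(t)-\mathsf L(0)$ and the parts of $\int_0^te$ and of (5.4) that contain $Y$. By (3.2) and (5.5), it has norm at most $C_KT$ from $L^\infty E^{s,2}$ to $L^\infty\tilde E^{s,2}$, for $s=0,1$.

By (R), $\|Y\|_{L^\infty E^{1,2}}\le\delta$. With (5.7), this bounds $\hat{\mathbf w},\xi',\mathbf g^{\rm new},g_N^{\rm new}$ by $\delta$ in $\mathcal H$.

The boundary condition in (5.1) now holds in the trace sense:
$$k^0z=-(a\hat{\mathbf w})^2-k^1\xi'+(\mathbf g^{\rm new})^2-g_N^{\rm new}\quad\text{on }\Gamma,$$
where the superscript $2$ denotes a component. So $z$ is the trace of a function in $\mathcal H$, and it takes the prescribed initial value. Lemma 3.1(b) gives $\|\lambda_1z\|_{\mathcal Z}\le\delta$. Therefore the left side of (5.6) is at most $\delta$.

**Step 4: removing the error.** Apply Steps 2–3 with $\hat g=g$ to get $W^{(0)}$. Inductively, apply them with zero initial values and $\hat g=\int_0^te[W^{(n)}]$ to get $W^{(n+1)}$.

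For $W^{(1)}$, the quantity $d$ equals $\|e_S[W^{(0)}](0)\|_{L^2}$, which is at most $C_0$ times the original $d$. For later terms it is zero. By (5.10),
$$\|W^{(n+1)}\|_{\mathbb W}\le C_KT^{1/2}\|W^{(n)}\|_{\mathbb W}\qquad(n\ge1).$$
So $\sum_nW^{(n)}$ converges. The errors telescope, and the sum solves the problem and satisfies (5.6).

For the last assertion, the given solution satisfies (4.2)–(4.3) with $\hat g=g+\int_0^te[W]$. Apply the last assertion of Lemma 4.1 and Step 3, and absorb the error using (5.10). ∎

## 6. Proof of Theorem 2

### The set of iterates

Let $\mathbb K$ be the set of backgrounds $\mathcal U$ for which
$$\|\mathcal U\|_{L^\infty X^{s_*,p}}+\|\mathcal U_t\|_{L^\infty X^{1,p}}+\|\mathcal U_{tt}\|_{\mathbb W}+\|d\mathbf u\|_{\mathcal A}+\|M_t+\operatorname{div}m\|_{L^\infty H^2}\le K .$$
This bound also controls $\operatorname{div}m$ in $\mathcal A$. The set is convex, and it is compact in the topology of uniform convergence.

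On $\mathbb K$ we have $Q,Q_t\in\mathcal A$ and $Q_{tt}\in\mathcal Z$. By the chain rule, **every smooth function of $(t,x,Q)$ has the same properties.** Smooth functions of $(t,x_1,\eta,\eta')$ have second time derivative in $\mathcal H$.

**Lemma 6.1.** *Admissible data satisfy $u_0^{[1]}\in H^2$, and in case (A) also $\mathcal U^{[1]}\in X^{2,2}$. The set $\mathbb K$ is nonempty for $K\ge C_0$.*

*Proof.* Equations (2.2) and their first time derivatives show that $\operatorname{curl}u^{[1]}$, $\nabla u_0^{[1]}$ and $\operatorname{div}m^{[1]}$ lie in $H^1$. In case (A), write $u^{[1]}=\nabla\phi+\mathsf B\operatorname{curl}u^{[1]}$. By (2.1), the differentiated equations (2.3)–(2.4) give $\mathsf L(0)(\phi,\eta^{[1]})\in\tilde E^{2,2}$. Lemma 3.2 then gives $\mathcal U^{[1]}\in X^{2,2}$.

For $\varphi\in H^s$, let $\mathsf T\varphi$ be $te^{t^2\Delta}$ applied to an extension of $\varphi$. Then
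$$\partial_t^n\mathsf T\varphi\in L^\infty H^{s+1-n},\qquad \partial_t^n(t\,\mathsf T\varphi)\in L^\infty H^{s+2-n}.$$
For a tangent $H^2$ vector field we can keep $\mathsf T\varphi$ tangent: localize, flatten the boundary, and extend each normal component oddly across the corresponding side.

In case (A), take $\mathcal U^{[0]}+\mathsf T\mathcal U^{[1]}$, and add $\frac t2\mathsf T\eta^{[2]}$ to $\eta$.

In case (B), let $m^*$ be the tangent gradient field with the same divergence as $m^{[1]}$. It lies in $H^2$, by even reflection at the right-angled corners of $D$. Take
$$(u,M)=(u,M)^{[0]}+t(u,M)^{[1]},\qquad u_0=u_0^{[0]}+\mathsf Tu_0^{[1]},$$
$$m=m^{[0]}+t(m^{[1]}-m^*)+\mathsf Tm^*,\qquad \eta=\eta^{[0]}+t\eta^{[1]}+\tfrac t2\mathsf T\eta^{[2]}.$$
Then $\operatorname{curl}u=\zeta_0M$, $u_t-\nabla u_0=-\zeta_0(m^{[0]})^\perp-\nabla\mathsf Tu_0^{[1]}$, and $M_t+\operatorname{div}m=\operatorname{div}\mathsf Tm^*$.

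In both cases the required norms are at most $C_0$. ∎

### The linear step

Fix $\bar{\mathcal U}\in\mathbb K$. Define a vorticity $\varpi$ and its flux $o$ by
$$\varpi_t+\operatorname{div}o=0,\qquad \varpi(0)=\operatorname{curl}u^{[0]},\qquad o=\varpi c\ \text{ in (A)},\qquad o=\zeta_0\bar m\ \text{ in (B)}.$$

In case (A), the quotient $\varpi/\bar M$ satisfies
$$D_c(\varpi/\bar M)=-(\varpi/\bar M)(\bar M_t+\operatorname{div}\bar m)/\bar M .$$
The flow of $c$ is in $W^{2,p}$ and so preserves $H^2$. Hence $\varpi\in L^\infty H^2$. The equation then gives $\partial_t^n(\varpi,o)\in L^\infty H^{2-n}$ for $n\le2$.

In both cases, $(\varpi,o)$ is Hölder continuous in time into $W^{1,p}$, and $(\varpi_t,o_t)$ into $L^p$, with constants $C_K$. So these norms are at most $C_0$. Moreover
$$g_M:=\varpi_{tt}c^\perp-o_{tt}^\perp\in\mathcal Z,$$
since it equals $-2\varpi_tc_t^\perp-\varpi c_{tt}^\perp$ in case (A) and $-\zeta_0\bar m_{tt}^\perp$ in case (B).

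Let $g^\star$ be the source with $g_N^\star=0$ and
$$\mathbf g^\star=\mathcal J_t+\mathcal J_\eta\bar\eta_t,\quad g^\star_\Gamma=\sigma S_{\eta t}-L_t-L_\eta\bar\eta_t,\quad g_S^\star=\sigma S_{\eta't},\quad r_i^\star=\mathcal B_{i,t}+\mathcal B_{i,\eta}\bar\eta_t .$$
In this formula the subscripts on $\mathcal J,L,S,\mathcal B_i$ denote partial derivatives. By (2.1), if $\mathcal U=\bar{\mathcal U}$ and $\mathbf k=\mathcal J$, then $\mathbb L\mathcal U_t=g^\star$ is the time derivative of $\mathbf j=\mathcal J$ and of (2.4).

The iteration scheme is
$$\begin{gathered}M_t+\operatorname{div}m=0,\quad m\cdot\nu=0,\quad \operatorname{curl}u=\varpi,\quad u_t-\nabla u_0+o^\perp=0,\\ \mathbb L\mathcal U_t+\int_0^t\mathbb F[\mathcal U_{tt}]=g^\star .\end{gathered}\tag{6.1}$$

**Lemma 6.2.** *For $K\ge C_0$ and small $T$, system (6.1) has a solution $\mathcal U\in\mathbb K$ with $\|\partial_t^4\eta(\cdot,i)\|_{L^2}\le K$.*

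*Proof.* **Step 1: construction of $V=\mathcal U_t$.** Use the norm
$$|||V|||=\|V\|_{L^\infty X^{1,p}}+\|V_t\|_{\mathbb W}.$$
Let $\tilde V$ have finite norm, with $\tilde V(0)=\mathcal U^{[1]}$. Suppose the time derivative of its last component equals $\eta^{[2]}$ at $t=0$. One example is $\bar{\mathcal U}_t$.

Apply Proposition 5.1 with initial values $(\mathcal U^{[2]},\eta^{[3]})$, with $g_M$ as above, and with
$$g=g^\star_t-\dot{\mathbb L}\tilde V .$$
Here $\dot{\mathbb L}$ has the differentiated coefficients. At $t=0$, $\mathbf k$ and $\mathcal J$ agree to first order in time, so admissibility gives the required compatibility.

We have $d\le C_0$. Each term of $g_t$ is a product of a factor in $\mathcal A$ and a factor in $\mathcal Z$. For $g_S$ the second factor is in $\mathcal H$, and for $r_i$ both factors are bounded. So $[g]\le C_K(1+|||\tilde V|||)$.

Let $W$ be the solution, and put $V=\mathcal U^{[1]}+\int_0^tW$ and $\mathcal U=\mathcal U^{[0]}+\int_0^tV$. The function $\gamma-\varpi_{tt}$ solves the homogeneous continuity equation with velocity $c$ and zero data, so it vanishes. Integrating (5.1) twice then gives the first line of (6.1). Integrating (5.2)–(5.3) once gives
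$$\mathbb LV+\int_0^t\mathbb F[W]=g^\star+\int_0^t\dot{\mathbb L}(V-\tilde V). \tag{6.2}$$

The quantities $\nabla\partial_tu_0=w+o_t^\perp$, $\operatorname{div}m_t=-\ell^0$ and $\operatorname{curl}u_t=\varpi_t$ lie in $L^\infty L^p$. Also $\eta_{tt}=\xi\in L^\infty H^2$, and $\mathbb F[W]\in L^\infty L^p(I)$ by (5.4)–(5.5).

Write $u_t=\nabla\phi+\mathsf B\varpi_t$. Apply (R) to $(\phi,\eta_t)$ with $\mathbb Y_0=L^\infty E^{1,2}$ and $\mathbb Y_1=L^\infty E^{1,p}$. The remainder comes from $\mathsf L(t)-\mathsf L(0)$ and $\int_0^t\dot{\mathbb L}V$, and has norm at most $C_KT$. With (5.6) we obtain
$$|||V|||\le C_0+C_KT^{1/2}(1+|||\tilde V|||).$$

Iterate from $\tilde V=\bar{\mathcal U}_t$. Obtain each further increment by the same construction, with zero initial values and source $-\dot{\mathbb L}$ applied to the previous increment. The increments shrink by a factor $C_KT^{1/2}$. The limit solves (6.1), with $|||\mathcal U_t|||\le C_0$ and $\|\partial_t^4\eta(\cdot,i)\|_{L^2}\le C_0$.

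The first line of (6.1) bounds the last two terms in the definition of $\mathbb K$. This completes case (B).

**Step 2: the $X^{2,p}$ bound in case (A).** Let $\mathcal Y=L^\infty W^{2,p}\cap W^{1,\infty}W^{1,p}$. Then
$$\Big\|\int_0^t(\alpha-\alpha(0))\,\varphi_t\Big\|_{\mathcal Y}\le CT\|\alpha\|_{\mathcal Y}\|\varphi\|_{\mathcal Y}. \tag{6.3}$$
The only term that is not immediate has both spatial derivatives on $\varphi$. It equals $(\alpha-\alpha(0))\nabla^2\varphi-\int_0^t\alpha_t\nabla^2\varphi$, and $\alpha_t$ is bounded. The analogue of (6.3) in $W^{1,\infty}W^{1,p}$ is clear.

All coefficients lie in $\mathcal Y$, and $g^\star\in L^\infty W^{2,p}$. The functions $\eta_t$ and $\mathsf B\varpi$ have $\mathcal Y$ norm at most $C_0$. So does $u_0$, because $\nabla u_0=u_t+o^\perp$.

Write $u=\nabla\phi+\mathsf B\varpi$ and $Y=(\phi,\eta)-(\phi,\eta)(0)$. Integrate in time the identity $\int m_t\cdot\nabla\chi=\int M_{tt}\chi$ and the surface equation in (6.1). This gives
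$$\mathsf L(0)Y+\int_0^t(\mathsf L-\mathsf L(0))Y_t=\mathsf f .$$
The right side consists of $M_t-M^{[1]}$, $\int_0^tg^\star$, endpoint terms, and terms $\int_0^t\alpha\varphi_t$ with $\varphi\in\{u_0,\eta_t,\mathsf B\varpi\}$. By (6.3), its norm in $L^\infty\tilde E^{2,p}\cap W^{1,\infty}\tilde E^{1,p}$ is at most $C_0$.

Apply (R) with
$$\mathbb Y_0=\{Y\in W^{1,\infty}E^{1,p}:Y(0)=0\},\qquad \mathbb Y_1=\mathbb Y_0\cap L^\infty E^{2,p}.$$
The remainder is small by (6.3). So $u\in L^\infty W^{2,p}$ and $\eta\in L^\infty W^{3,p}$, with norms at most $C_0$. Integrating the equation for $\mathbf j_t$ and using (6.3) bounds $\mathbf j$ in the same way. ∎

### The fixed point

Fix $K$, and then $T$. To each $\bar{\mathcal U}\in\mathbb K$ assign the set of solutions described in Lemma 6.2. This set is nonempty and convex.

The graph of this map is closed. Along a convergent sequence in $\mathbb K$, both $Q$ and $Q_t$ converge uniformly, since they are bounded in $\mathcal A$. The vorticities converge by uniqueness for the transport equation. In $\mathbb F[\mathcal U_{tt}]$, integrate by parts once in time. The factors $F,F_t,(fF)_t$ converge weakly. The factors $\nabla\partial_tu_0=u_{tt}+o_t^\perp$ and $\eta_{tt}'$ are bounded in $\mathcal H$, so they converge in $C([0,T];L^2)$. Hence (6.1) passes to the limit.

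The Kakutani–Fan–Glicksberg theorem [F] states that a set-valued self-map of a nonempty compact convex subset of a locally convex space has a fixed point, provided it has closed graph and nonempty convex values. So there is a solution with $\mathcal U=\bar{\mathcal U}$.

For this solution, (2.1) and (6.1) give
$$\partial_t(\mathbf j-\mathcal J)=-\mu\,(k^1-\mathcal J^1)\,\eta_t',\qquad (\mathbf j-\mathcal J)(0)=0 .$$
Only the last component of $\mu$ is nonzero, so $M=\mathcal J^0$ and $m^1=\mathcal J^1$. Then $\mathbf k=\mathbf j$, the right side vanishes, and $\mathbf j=\mathcal J$.

Consequently $F=0$. The surface equation in (6.1) is now the time derivative of (2.4), which holds at $t=0$. In case (B), $\varpi=\zeta_0M$. In both cases $o=\varpi m/M$, so (2.2) holds. Thus $\mathcal U$ is a regular solution, and $V_i\in H^3(0,T)$.

By (2.2), $u_{ttt},M_{ttt}\in L^\infty L^2$. Since $(\rho,v)$ is a smooth function of $(t,x,M,u,\eta,\eta')$, we get $\partial_t^3(\rho,v)\in L^\infty L^2$. So $(\rho,v)_{tt}$ is weakly continuous in $H^1$. By the kinematic condition, so is $\eta_{ttt}$. Hence the state is admissible at every time.

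The local uniformity of $T$ and of the bounds follows from the stability of the constants in Lemma 3.2 and (4.1).

### Uniqueness and stability

Take one regular solution $\mathcal U$ as background, so that $F=0$ and $\mathbf k=\mathbf j$. Let $\tilde{\mathcal U}$ be another. Put $W=\tilde{\mathcal U}-\mathcal U$ and $\Delta Q=\tilde Q-Q$.

By (2.1) and Taylor's formula, $W$ solves (5.1)–(5.3) with $g_N=0$ and
$$g_M=-(\operatorname{curl}\tilde u)(\tilde b-b)^\perp\ \text{ in (A)},\qquad g_M=-\zeta_0\ell^\perp\ \text{ in (B)}.$$
The other sources are sums of terms $\alpha\xi$ and $\alpha(\Delta Q,\Delta Q)$, with $\alpha$ smooth in $(t,x,Q,\tilde Q)$. For $g_S$, only $\eta,\eta'$ and their differences occur.

Since $Q_t,\tilde Q_t\in\mathcal A$, the time derivative of each such term is a combination of components of $\Delta Q$ with coefficients in $\mathcal A$. Therefore
$$[g]\le C\|W\|_{\mathbb W},\qquad d\le C\|\Delta Q(0)\|_{H^1}.$$
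By (2.6), the last assertion of Proposition 5.1 applies. On a short interval, (5.6) gives $\|W\|_{\mathbb W}\le C\|\Delta Q(0)\|_{H^1}$.

The set $Q([0,T])$ is compact in $W^{1,p}$. So the argument can be repeated with a fixed time step until it covers $[0,T]$. This proves Theorem 2. ∎

## 7. Proof of Theorem 1

Choose a subsonic frame, and decrease $p$ so that (2.5) holds. In the frame, $D_t=\partial_t+b\cdot\nabla$.

Let $(\mathsf x^1,\mathsf x^2)=\Psi(t)^{-1}$. On $\Gamma_t$ we have $\mathsf x^2=\eta(t,\mathsf x^1)$, and $\mathsf n=\nabla\mathsf x^2-\eta'\nabla\mathsf x^1$ is normal to $\Gamma_t$. Put $B=D_t\mathsf x^1=b^1$. Applying $D_t$ one, two and three times gives
$$\begin{aligned}\eta_t&=\mathsf n\cdot v+\mathsf r_1,\\ \eta_{tt}+2B\eta_t'+B^2\eta''&=\mathsf n\cdot D_tv+\mathsf r_2,\\ \eta_{ttt}+3B\eta_{tt}'+3B^2\eta_t''+B^3\eta'''+3(D_tB)(\eta_t'+B\eta'')&=\mathsf n\cdot D_t^2v+\mathsf r_3.\end{aligned}\tag{7.1}$$
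Here $\mathsf r_1$ is a smooth function of $(t,x_1,\eta,\eta')$. The function $\mathsf r_2$ depends also on $v$, and $\mathsf r_3$ also on $v$ and $D_tv$.

The condition $P=\sigma\kappa$ has the form
$$\eta''=\mathsf r_0(t,x_1,\eta,\eta',h),\qquad \mathsf r_0\text{ smooth}. \tag{7.2}$$

### Compatible data satisfying (H) are admissible

By (1.1) and (H), $D_t(h,v)\in H^2$ and $D_t^2(h,v)\in H^1$. Since $b$ is tangent to the boundary, the compatibility conditions for $D_t$ are equivalent to those for $\partial_t$.

*The surface.* On $\Gamma$ we have $\partial_th=D_th-Bh'\in H^{3/2}$ and $\partial_t^2h\in L^2$. The time derivatives of (7.2) give $\eta^{[1]}\in H^{7/2}$ and $\eta^{[2]}\in H^2$. Then (7.1) gives $\eta^{[3]}\in H^1$ and $v_0\cdot n\in H^3(\Gamma_0)$.

*A weighted bound.* Let $X$ be a contact point and $r$ the distance to it. Put $\tilde v=v_0-v_0(X)$. On each side, $\tilde v\cdot n$ is the trace of an $H^3$ function vanishing at $X$.

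Rescale each dyadic region $\{r\sim2^{-j}\}$ to unit size and apply the local $H^3$ div–curl estimate. It bounds $\|r^2\nabla^3v_0\|_{L^2}$ on that region by the following norms on a slightly larger one:

* the $L^2$ norm of $\tilde v/r$;
* the $H^2$ norms of $\operatorname{div}v_0$ and $\operatorname{curl}v_0$;
* the $L^2$ norms of $r^{l-1}\nabla^l$, for $l\le3$, applied to those $H^3$ functions.

These are square summable in $j$. So $r^2\nabla^3v_0\in L^2$ near $X$. Away from the corners, the same estimate gives $v_0\in H^3$.

*The interior.* We have $b\in W^{2,p}$ and $|b|\le Cr$. For $\varphi=(h,v)$, we first get $\varphi_t=D_t\varphi-b\cdot\nabla\varphi\in W^{1,p}$, and hence $b_t\in W^{1,p}$. Then
$$\varphi_{tt}=D_t^2\varphi-2b\cdot\nabla D_t\varphi+(b\cdot\nabla)^2\varphi-b_t\cdot\nabla\varphi\in H^1,$$
where the third term uses the weighted bound. So the data are admissible, and Theorem 2 applies.

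The same argument, applied at each time, shows that a solution satisfying (H) uniformly is regular on short intervals in case (A). This gives uniqueness among such solutions.

### In case (A), regular solutions satisfy (H)

The state is admissible at every time. By Lemma 6.1, $(h,v)_t\in H^2$ and $\eta_t\in H^3$, uniformly in time. From (1.1), in the physical variables,
$$D_t(c_s^{-2}D_th)-\Delta h=\operatorname{tr}(\nabla v)^2+\Delta\Pi. \tag{7.3}$$
In the frame this gives $\operatorname{div}(\mathsf a\nabla h)\in H^1$.

Since $b\cdot\nu=0$, the conormal derivative of $h$ is a multiple of $\partial_nh=-n\cdot(D_tv+\nabla\Pi)$. This lies in $H^{3/2}(\Gamma)$ by (7.1) and (7.2). It lies in $H^{3/2}(\Sigma)$ because $n\cdot D_tv=-v\cdot\nabla_vn$ on the wall. The conormal regularity in the proof of Lemma 3.2, at level $(2,2)$, gives $h\in H^3$.

It follows that $D_th=h_t+b\cdot\nabla h\in H^2$, so $\operatorname{div}v\in H^2$. Equation (7.2) gives $\eta\in H^{9/2}$, and (7.1) gives $n\cdot D_t^2v\in H^1(\Gamma_t)$. Also $\operatorname{curl}v=\rho\zeta\in H^2$. This is (H), uniformly in time.

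Finally, applying $D_t$ to (7.3) gives $D_t^3h\in L^2$. Applying $D_t$ to the formula for $\partial_nh$ gives $D_t\partial_nh\in H^1(\Gamma_t)$. Together with (H), these bounds control every term of the energy $\mathcal E$ of [HLW]. ∎
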